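\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sph}{\mathbb S^{n-1}}
\newcommand{\Lp}{\mathcal L_{-p}^n}
\newcommand{\El}{\mathcal E}
\newcommand{\T}{\mathsf T}
\newcommand{\dbm}{d_{\mathrm{BM}}}
\newcommand{\dovr}{d_{\mathrm{ovr}}}

\title{The distance from a convex body to the $k$-intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how far an origin-symmetric convex body in $\R^n$ can be from
the unit balls of spaces that embed in $L_{-p}$, $0<p<n$. For $p=k$ an
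integer, these are Koldobsky's $k$-intersection bodies. Up to absolute
constants, the largest Banach--Mazur distance is $\min\{\sqrt n,n/p\}$ and
the largest outer volume ratio distance is $\sqrt{n/(p+1)}$. We also find
the optimal order of the constant in the slicing inequality of Gregory and
Koldobsky for derivatives of the Radon transform.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 52A20, 52A23, 42A82.

\smallskip
\noindent\textbf{Keywords:} $k$-intersection body, Banach--Mazur distance,
outer volume ratio, Radon transform.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $D\subset\R^n$ be an origin-symmetric star body, so that
its Minkowski functional $\|\cdot\|_D$ is even, continuous, and positive away
from the origin. We use $|D|$ for volume, $|x|$ for the Euclidean norm, and
$\widehat\varphi(\xi)=\int e^{-i\langle x,\xi\rangle}\varphi(x)\,dx$ for the
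Fourier transform. Positive absolute constants are denoted by $c$ and $C$,
and they may change from line to line.

Fix $0<p<n$. The space $(\R^n,\|\cdot\|_D)$ is said to \emph{embed in
$L_{-p}$} if $\|\cdot\|_D^{-p}$ is a positive definite distribution, that is,
\begin{equation}\label{eq:def}
\int_{\R^n}\|x\|_D^{-p}\varphi(x)\,dx\ge0
\quad\text{for every even Schwartz function $\varphi$ with }\widehat\varphi\ge0.
\end{equation}
Let $\Lp$ be the class of such bodies. It was introduced by Koldobsky, who
showed that $\mathcal L_{-k}^n$ is the class of $k$-intersection bodies when
$k$ is an integer. For $k=1$ these are Lutwak's intersection bodies. If
$p\ge n-3$, then $\Lp$ contains every origin-symmetric convex body, and this
fact lies behind the affirmative answer to the Busemann--Petty problem for
$n\le4$. We refer to~\cite[Chapters~4--6]{Kbook} for these results.

For smaller $p$, a convex body $K$ may lie outside the class, and one
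measures its distance from $\Lp$ by
\begin{align*}
\dbm(K,\Lp)&=\inf\{a: K\subset D\subset aK\text{ for some }D\in\Lp\},\\
\dovr(K,\Lp)&=\inf\{(|D|/|K|)^{1/n}: K\subset D,\ D\in\Lp\}.
\end{align*}
For $p=1$ the first distance controls the isomorphic Busemann--Petty problem
for measures~\cite{KZ}, and the second controls the slicing inequality for
measures~\cite[Section~4]{GKZ}. For larger $p$ the second distance governs
the derivatives of section functions~\cite{GK}. Let $\beta_{n,p}$ and
$\nu_{n,p}$ be the suprema of $\dbm(K,\Lp)$ and $\dovr(K,\Lp)$,
respectively, over all origin-symmetric convex bodies $K\subset\R^n$.

\begin{question}\label{q:main}
What are the orders of $\beta_{n,p}$ and $\nu_{n,p}$ as functions of $n$ and $p$?
\end{question}

Ellipsoids belong to $\Lp$, so John's theorem gives
$\nu_{n,p}\le\beta_{n,p}\le\sqrt n$. For $p=1$ this is the right order, by the
example of Klartag and Livshyts~\cite{KL}, which refines one of Klartag and
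Koldobsky~\cite{KK}. Koldobsky and Zvavitch~\cite{KZ2} recently showed that
$\sqrt n$ is also the order of the constant in the isomorphic
Busemann--Petty problem for measures. For $1\le p\le n-1$ the bounds for
$\Lp$ known to us are far apart:
\begin{equation}\label{eq:known}
c\,n^{1/(2p)}\le\nu_{n,p}\le C\sqrt{\frac np}\Bigl(\log\frac{en}{p}\Bigr)^{3/2}.
\end{equation}
The upper bound goes back to Koldobsky, Paouris, and
Zymonopoulou~\cite{KPZ} and was extended to real $p$ by Gregory and
Koldobsky~\cite{GK}. The lower bound is due to Haddad and Koldobsky~\cite{HK}.

More is known for Zhang's generalized $k$-intersection bodies, which form a
subclass of $\mathcal L_{-k}^n$. Jiangyan Tao~\cite{Tao} removed a logarithm
from an earlier construction of Haddad, described in~\cite{Tao}. He obtained
a density with small sections of codimension $k$, which yields the lower
bound $c\sqrt{n/k}$ for the outer volume ratio distance to that subclass.
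A lower bound for the subclass does not pass to $\mathcal L_{-k}^n$, and the
two classes are known to differ~\cite{EM}.

We answer Question~\ref{q:main} for all $n$ and $p$.

\begin{theorem}\label{thm:main}
For all $n\ge2$ and $0<p<n$,
\begin{align}
c\min\Bigl\{\sqrt n,\frac np\Bigr\}&\le\beta_{n,p}\le C\min\Bigl\{\sqrt n,\frac np\Bigr\},
\label{eq:bm}\\
c\sqrt{\frac n{p+1}}&\le\nu_{n,p}\le C\sqrt{\frac n{p+1}}.\label{eq:ovr}
\end{align}
\end{theorem}

Thus the two distances behave differently. The volume ratio improves as soon
as $p$ grows. In the Banach--Mazur distance, the class $\Lp$ does no better
in the worst case than ellipsoids alone until $p$ reaches $\sqrt n$. From
that point on, $\beta_{n,p}$ is of the order of $\nu_{n,p}^2$. The lower bound
in~\eqref{eq:bm} is attained by a mixed norm $\ell_\infty^b(\ell_1^m)$. The
lower bound in~\eqref{eq:ovr} is attained, for all $p$ at once, by one
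polytope with at most $4n$ vertices.

Our second result concerns the Radon transform
$Rf(\xi,t)=\int_{\langle x,\xi\rangle=t}f$ of an even $C^\infty$ function $f$
with compact support. For $q\ge0$ and $\xi\in\sph$, put
\[
\mathcal D_qf(\xi)=\frac1\pi\int_0^\infty t^q\,\widehat f(t\xi)\,dt .
\]
If $q$ is an even integer, Fourier inversion gives
$\mathcal D_qf(\xi)=(-1)^{q/2}\partial_t^qRf(\xi,0)$. For any $q$ that is not
an odd integer, $\mathcal D_qf(\xi)$ is the fractional derivative of order $q$
of $Rf(\xi,\cdot)$ at zero, divided by $\cos(\pi q/2)$. Let $s_{n,q}$ be the
largest $s$ such that
\[
\max_{\xi\in\sph}\mathcal D_qf(\xi)\ge s^{q+1}
\]
for every even $C^\infty$ probability density $f$ supported in an
origin-symmetric convex body of volume one. The slicing inequality of Gregory
and Koldobsky~\cite{GK} gives
$s_{n,q}\ge c(q+1)n^{-1/2}\log^{-3/2}(en/(q+1))$. The example of Haddad and
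Koldobsky~\cite{HK} in the other direction has $s$ of order
$\sqrt{q+1}\,n^{-1/(2q+2)}$.

\begin{theorem}\label{thm:radon}
For all $n\ge2$ and $0\le q\le n-2$,
\[
c\,\frac{q+1}{\sqrt n}\le s_{n,q}\le C\,\frac{q+1}{\sqrt n}.
\]
\end{theorem}

The main work is in the lower bounds of Theorem~\ref{thm:main}. We take from
Tao~\cite{Tao} the idea of convolving simple measures at dyadic scales. The
sizes of the supports form a geometric series, so the sum stays in a small
convex body, while every scale improves the regularity. In~\cite{Tao} each
scale approximates the marginals of a ball. Here each scale is a sum of a few
random vertices of a polytope, as in Maurey's empirical method~\cite{Pisier},
and we track the Fourier transform. One scale reduces the transform only by a
bounded factor per vertex, but all scales together make it decay like a
power. This gives pointwise inequalities between Fourier transforms, which is
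what~\eqref{eq:def} requires. The upper bounds use established tools: the
radial mean bodies of Gardner and Zhang~\cite{GZ}, and Klartag's logarithmic
Laplace transform method~\cite{Klartag,KM}.

Section~\ref{sec:prelim} contains moment estimates and the two lemmas needed
for the upper bounds. In Section~\ref{sec:proof} we prove a comparison
principle, carry out the convolution, apply it to the two extremal bodies,
and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

Let $B_2^n$ be the Euclidean unit ball and $\omega_n=|B_2^n|$, so that
$\omega_n^{1/n}\le\sqrt{2\pi e/n}$. Ellipsoids are centered at the origin.
We use three classical theorems, all of which can be found in~\cite{AGM}.
John's theorem states that an origin-symmetric convex body $K$ has a linear
image lying between $B_2^n$ and $\sqrt nB_2^n$. The Bourgain--Milman
inequality states that $(|K||K^\circ|)^{1/n}\ge c/n$, where $K^\circ$ is the
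polar body. Kashin's theorem provides an absolute constant $c_0>0$ and two
orthonormal bases $u_1,\dots,u_n$ and $u_{n+1},\dots,u_{2n}$ of $\R^n$ with
\begin{equation}\label{eq:kashin}
\sum_{j=1}^{2n}|\langle\xi,u_j\rangle|\ge c_0\sqrt n\,|\xi|,\qquad \xi\in\R^n.
\end{equation}

For a symmetric random vector $X$ we write
$\widehat X(\xi)=\E\cos\langle X,\xi\rangle$. Let $\Gamma_a$ be a random
variable with density $t^{a-1}e^{-t}/\Gamma(a)$ on $(0,\infty)$. The function
$(\log\Gamma)'$ is increasing and satisfies $(\log\Gamma)'(x)\ge\log x-1/x$.
Hence, for $a\ge1$ and $0<u\le a/2$,
\begin{equation}\label{eq:gamma}
\E\,\Gamma_a^{-u}=\frac{\Gamma(a-u)}{\Gamma(a)}
\le e^{-u(\log\Gamma)'(a/2)}\le\Bigl(\frac{15}{a}\Bigr)^u .
\end{equation}

Let $G$ be a standard Gaussian vector in $\R^n$ and let $\theta$ be uniform on
$\sph$. For a star body $D$, polar coordinates give
$|D|=\omega_n\E\|\theta\|_D^{-n}$. They also give
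$\E|G|^{1-n}=n\omega_n(2\pi)^{-n/2}\sqrt{\pi/2}\le n\omega_n$. For
$0<p\le n-1$, H\"older's inequality, applied to the radial and angular parts
of $G$ separately, yields
\begin{equation}\label{eq:gauss}
\bigl(\E\|G\|_D^{-p}\bigr)^{1/p}
\le(n\omega_n)^{1/(n-1)}\Bigl(\frac{|D|}{\omega_n}\Bigr)^{1/n}\le4|D|^{1/n}.
\end{equation}
In the last step we used $n\le2^{n-1}$ and $\omega_n\le2^n$.

\begin{lemma}\label{lem:members}
Let $0<p<n$. The class $\Lp$ contains all ellipsoids. If
$D_1,\dots,D_N\in\Lp$ and $\lambda_i>0$, then
$\|x\|_D^{-p}=\sum_i\lambda_i\|x\|_{D_i}^{-p}$ defines a body $D\in\Lp$.
Moreover, every origin-symmetric convex body $K$ satisfies
$\dbm(K,\Lp)\le e(n+p)/p$.
\end{lemma}

\begin{proof}
The assertion about sums is immediate from~\eqref{eq:def}. Let $\phi\ge0$ be
even and continuous, with $\phi(0)>0$, $\phi(x)=O(e^{-|x|})$, and
$\widehat\phi\ge0$. Then
\[
\|x\|_D^{-p}=p\int_0^\infty\phi(tx)\,t^{p-1}\,dt
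\]
defines a star body. If $\varphi$ is as in~\eqref{eq:def}, Parseval's identity
gives $\int\phi(tx)\varphi(x)\,dx\ge0$ for each $t>0$. Since
$\|\cdot\|_D^{-p}|\varphi|$ is integrable, Fubini's theorem shows that
$D\in\Lp$. Gaussian functions $\phi$ produce all ellipsoids.

Now take $\phi(x)=|K\cap(K+x)|/|K|$, whose Fourier transform is
$|\widehat{\mathbf 1_K}|^2/|K|$. The resulting $D$ is the radial mean body
of~\cite{GZ}. The function $\phi$ is at most one and vanishes outside $2K$, so
$D\subset2K$. If $\|x\|_K\le2$, then $K\cap(K+x)$ contains
$x/2+(1-\|x\|_K/2)K$, so $\phi(x)\ge(1-\|x\|_K/2)^n$. Put $u=p/(n+p)$ and
integrate only over $t\le2u/\|x\|_K$. As $(1-u)^n\ge e^{-p}$, we get
$\|x\|_D^{-p}\ge e^{-p}(2u/\|x\|_K)^p$. Therefore
$(2u/e)K\subset D\subset2K$, and $\Lp$ is invariant under dilations.
\end{proof}

The next lemma follows the change of variables used by Klartag~\cite{Klartag}
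and by Klartag and E.~Milman~\cite{KM}.

\begin{lemma}\label{lem:ellipsoid}
Let $1\le p\le n$ and let $\mu$ be a Borel probability measure on an
origin-symmetric convex body $K$. There is an ellipsoid $\El$ with
\[
\mu(\El)\ge\tfrac12e^{-2p},\qquad |\El|^{1/n}\le C\sqrt{n/p}\,|K|^{1/n}.
\]
\end{lemma}

\begin{proof}
The statement is linearly invariant, so assume
$B_2^n\subset K\subset\sqrt nB_2^n$. Then $K^\circ\subset K$. Set
\[
\Phi(\xi)=\log\int e^{\langle x,\xi\rangle}\,d\mu(x)+\frac{|\xi|^2}{2p}.
\]
Let $\mu_\xi$ be the probability measure proportional to
$e^{\langle x,\xi\rangle}d\mu(x)$, with barycenter $b_\xi\in K$ and covariance
matrix $A_\xi$. Then $\nabla\Phi(\xi)=b_\xi+\xi/p$ and
$\nabla^2\Phi(\xi)=A_\xi+I/p$. The map $\nabla\Phi$ is injective and sends
$pK^\circ$ into $2K$. Hence $\int_{pK^\circ}\det\nabla^2\Phi\le2^n|K|$, and
some $\xi\in pK^\circ$ satisfies
\[
\det(A_\xi+I/p)\le\frac{2^n|K|}{p^n|K^\circ|}\le\Bigl(\frac{Cn}{p}\Bigr)^n|K|^2,
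\]
by the Bourgain--Milman inequality.

For this $\xi$, let $M=A_\xi+I/p+b_\xi b_\xi^\T$. The rank one term multiplies
the determinant by at most $1+p|b_\xi|^2\le1+n^2\le3^n$. Thus
$\El=\{x:\langle M^{-1}x,x\rangle\le2n\}$, whose volume is
$\omega_n(2n)^{n/2}(\det M)^{1/2}$, satisfies the volume bound. Also
\[
\int\langle M^{-1}x,x\rangle\,d\mu_\xi(x)
=\tr\bigl(M^{-1}(A_\xi+b_\xi b_\xi^\T)\bigr)\le n,
\]
so $\mu_\xi(\El)\ge1/2$ by Markov's inequality. Finally,
$|\langle x,\xi\rangle|\le p$ on $K$, which gives $\mu_\xi\le e^{2p}\mu$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

To show that $K$ is far from $\Lp$, we look for an inequality that holds on
the whole class and fails badly for $K$. The following proposition supplies
such inequalities. It is the usual way of testing~\eqref{eq:def}, stated for
random vectors that need not have densities. For related uses of negative
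moments, see Kalton and Koldobsky~\cite{KalK}.

\begin{proposition}\label{prop:compare}
Let $0<p<n$. Let $X$ and $Y$ be symmetric random vectors in $\R^n$ with finite
moments of all positive orders, and suppose that $\widehat X\le\widehat Y$ on
$\R^n$. Then
\[
\E\|X\|_D^{-p}\le\E\|Y\|_D^{-p}\qquad\text{for every }D\in\Lp .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first add Gaussian noise. Take $G$ independent of $X$ and
$Y$, and let $\varepsilon>0$. The vectors $Y+\varepsilon G$ and
$X+\varepsilon G$ have even Schwartz densities. Their difference has Fourier
transform $(\widehat Y-\widehat X)e^{-\varepsilon^2|\xi|^2/2}\ge0$.
By~\eqref{eq:def},
\begin{equation}\label{eq:smoothed}
\E\|X+\varepsilon G\|_D^{-p}\le\E\|Y+\varepsilon G\|_D^{-p}.
\end{equation}

\textbf{Step 2.} We let $\varepsilon$ tend to zero. We may assume that
$\E|Y|^{-p}<\infty$, since otherwise there is nothing to prove. Below, $A$
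denotes constants that depend only on $n,p,D$. Fix $y\ne0$. On the event
$|y+\varepsilon G|\ge|y|/2$, the quantity $\|y+\varepsilon G\|_D^{-p}$ is at
most $A|y|^{-p}$. On the ball $|z|<|y|/2$, the density of $y+\varepsilon G$ is
at most $(2\pi\varepsilon^2)^{-n/2}e^{-|y|^2/(8\varepsilon^2)}$. This number
is at most $A|y|^{-n}$ and tends to zero with $\varepsilon$. The integral of
$\|z\|_D^{-p}$ over that ball is at most $A|y|^{n-p}$.

It follows that $\E\|y+\varepsilon G\|_D^{-p}$ is bounded by $A|y|^{-p}$ and
converges to $\|y\|_D^{-p}$. Apply dominated convergence on the right of
\eqref{eq:smoothed} and Fatou's lemma on the left.
\end{proof}

We therefore need a vector $X$ that stays in a small multiple of $K$ and has
a small Fourier transform. The next lemma constructs one inside any
origin-symmetric polytope.

\begin{lemma}\label{lem:scales}
Let $v_1,\dots,v_N\in\R^n$, let $P=\conv\{\pm v_1,\dots,\pm v_N\}$, and let
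$s\ge1$ be an integer. There is a symmetric random vector $Z$ with values in
$14sP$ such that
\begin{equation}\label{eq:scales}
0\le\widehat Z(\xi)\le\prod_{j=1}^N\bigl(1+\langle\xi,v_j\rangle^2\bigr)^{-s/N},
\qquad\xi\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate the transform of one random vertex with a random
coefficient. Let $\zeta$ have density $(1-|t|)_+$, so that
$\E\cos(2u\zeta)=(\sin u/u)^2$. We have
\begin{equation}\label{eq:sinc}
\Bigl(\frac{\sin u}{u}\Bigr)^2\le\frac1{1+u^2/3}.
\end{equation}
Indeed, this says that $\sin^{-2}u\ge u^{-2}+1/3$, which is clear for
$|u|\ge\pi$. For $0<|u|<\pi$, use
$\sin^{-2}u=\sum_{j\in\mathbb Z}(u-\pi j)^{-2}$. By convexity the terms with
indices $\pm j$ add up to at least $2/(\pi j)^2$, and
$\sum_{j\ge1}2/(\pi j)^2=1/3$.

Let $J$ be uniform on $\{1,\dots,N\}$ and independent of $\zeta$, and put
$V=\sqrt{12}\,\zeta v_J$. Write $a_j=\langle\xi,v_j\rangle^2$.
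By~\eqref{eq:sinc},
\begin{equation}\label{eq:one}
0\le\widehat V(\xi)\le\frac1N\sum_{j=1}^N\frac1{1+a_j}
\le\exp\Bigl(-\frac1N\sum_{j=1}^N\frac{a_j}{1+a_j}\Bigr).
\end{equation}

\textbf{Step 2.} We add $2s$ copies of $V$ at every dyadic scale. Let
$V_{l,i}$ be independent copies of $V$, and set
\[
Z=\sum_{l=0}^\infty2^{-l}\sum_{i=1}^{2s}V_{l,i}.
\]
The series converges absolutely, and $Z\in4\sqrt{12}\,sP\subset14sP$. By
independence,
$\widehat Z(\xi)=\prod_{l\ge0}\widehat V(2^{-l}\xi)^{2s}\ge0$. For $a\ge0$,
comparison with the integral of a decreasing function gives
\[
\sum_{l=0}^\infty\frac{4^{-l}a}{1+4^{-l}a}
\ge\int_0^\infty\frac{4^{-x}a}{1+4^{-x}a}\,dx
=\frac{\log(1+a)}{\log4}\ge\frac12\log(1+a).
\]
Multiplying the bounds~\eqref{eq:one} at the points $2^{-l}\xi$, we obtain
$\widehat Z(\xi)\le\exp\bigl(-\frac sN\sum_j\log(1+a_j)\bigr)$.
\end{proof}

The first application is to a mixed norm. Kwapie\'n and Sch\"utt~\cite{KS}
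showed that $\ell_\infty^m(\ell_1^m)$ is at distance of order $m$ from
$\ell_1^{m^2}$. We compare a vector spread thinly over all the blocks with a
vector that fills one block.

\begin{lemma}\label{lem:mixed}
Let $1\le b\le m$ be integers with $bm\le n$, and let $0<p\le m/2$. Partition
$\{1,\dots,n\}$ into sets $I_1,\dots,I_b$ of size $m$ and a possibly empty set
$I_{b+1}$. Define $K$ by
\[
\|x\|_K=\max_{1\le i\le b+1}\sum_{j\in I_i}|x_j| .
\]
Then $\dbm(K,\Lp)\ge b/420$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct the two vectors. Let
$s=\lceil m/b\rceil\le2m/b$. For each $i\le b$, apply Lemma~\ref{lem:scales}
to the $m$ coordinate vectors indexed by $I_i$, and call the resulting vector
$Z_i$. Take $Z_1,\dots,Z_b$ independent and put $X=Z_1+\dots+Z_b$. The $Z_i$
live in different blocks, so
\[
\|X\|_K\le14s\le28m/b .
\]
To define $Y$, choose $i\le b$ uniformly at random. Let the coordinates of $Y$
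in $I_i$ be independent with density $\frac12e^{-|t|}$, and let all other
coordinates be zero. Then $\|Y\|_K$ has the law of $\Gamma_m$.

\textbf{Step 2.} We compare the transforms. Set
$Q_i(\xi)=\prod_{j\in I_i}(1+\xi_j^2)^{-1}\le1$. Since $s/m\ge1/b$,
inequality~\eqref{eq:scales} and the arithmetic-geometric mean inequality give
\[
\widehat X(\xi)\le\prod_{i=1}^bQ_i(\xi)^{1/b}
\le\frac1b\sum_{i=1}^bQ_i(\xi)=\widehat Y(\xi).
\]

\textbf{Step 3.} We test a body in the class. Suppose that $D\in\Lp$ and
$K\subset D\subset aK$. Then $\|\cdot\|_D\le\|\cdot\|_K\le a\|\cdot\|_D$.
By Proposition~\ref{prop:compare} and~\eqref{eq:gamma},
\[
\Bigl(\frac b{28m}\Bigr)^p\le\E\|X\|_D^{-p}\le\E\|Y\|_D^{-p}
\le a^p\,\E\,\Gamma_m^{-p}\le\Bigl(\frac{15a}{m}\Bigr)^p .
\]
Hence $a\ge b/420$.
\end{proof}

The second application is to the polytope
$K_0=\conv\{\pm u_1,\dots,\pm u_{2n}\}$ spanned by the vectors
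in~\eqref{eq:kashin}. Here the transform is dominated by a radial function.

\begin{lemma}\label{lem:radial}
We have $|K_0|^{1/n}\le16e/n$. There is an absolute constant $\kappa\in(0,1)$
such that, for every $r\ge1$, some symmetric random vector $Z$ with values in
$(28r/\kappa)K_0$ satisfies
\begin{equation}\label{eq:radial}
0\le\widehat Z(\xi)\le\Bigl(1+\frac{\kappa|\xi|^2}{n}\Bigr)^{-r},\qquad\xi\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $K_0$ is covered by the simplices spanned by the
origin and $n$ of the points $\pm u_j$. There are at most $2^{4n}$ of them,
and each has volume at most $1/n!\le(e/n)^n$. This proves the volume bound.

Decreasing $c_0$ if necessary, assume $c_0\le1$, and put $\kappa=c_0^2/16$.
Given $\xi\ne0$, let $I$ be the set of $j$ with
$\langle\xi,u_j\rangle^2\ge\kappa|\xi|^2/n$. The other indices contribute at
most $c_0\sqrt n|\xi|/2$ to the sum in~\eqref{eq:kashin}. Since
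$\sum_j\langle\xi,u_j\rangle^2=2|\xi|^2$, the Cauchy--Schwarz inequality gives
$\sqrt{2\operatorname{card}I}\ge c_0\sqrt n/2$. Thus
$\operatorname{card}I\ge2\kappa n$. Apply Lemma~\ref{lem:scales} with $N=2n$
and $s=\lceil r/\kappa\rceil\le2r/\kappa$, and keep only the factors with
$j\in I$ in~\eqref{eq:scales}. Their exponents add up to at least
$\kappa s\ge r$ in absolute value, which gives~\eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} We prove~\eqref{eq:bm}. John's theorem and
Lemma~\ref{lem:members} give $\beta_{n,p}\le\min\{\sqrt n,2en/p\}$. For the
lower bound, let $m=\lceil\max\{2p,\sqrt n\}\rceil$. If $m>n$, then $n/p<2$,
and the trivial bound $\beta_{n,p}\ge1$ suffices. Otherwise
$b=\lfloor n/m\rfloor$ satisfies $1\le b\le m$ and
\[
b\ge\frac n{2m}\ge\frac18\min\Bigl\{\sqrt n,\frac np\Bigr\}.
\]
Now apply Lemma~\ref{lem:mixed}.

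\textbf{Step 2.} We prove the lower bound in~\eqref{eq:ovr} for the body
$K_0$. It is trivial for $p>n-1$, so assume $p\le n-1$. Let $r=p+1$ and take
$Z$ from Lemma~\ref{lem:radial}. Let $Y=\sqrt{2\kappa\Gamma_r/n}\;G$, with
$\Gamma_r$ and $G$ independent. Then
\[
\widehat Y(\xi)=\E e^{-\kappa\Gamma_r|\xi|^2/n}
=\Bigl(1+\frac{\kappa|\xi|^2}{n}\Bigr)^{-r}\ge\widehat Z(\xi).
\]
Suppose that $K_0\subset D\in\Lp$. By Proposition~\ref{prop:compare},
\eqref{eq:gamma}, and~\eqref{eq:gauss},
\[
\Bigl(\frac\kappa{28r}\Bigr)^p\le\E\|Z\|_D^{-p}\le\E\|Y\|_D^{-p}
\le\Bigl(\frac n{2\kappa}\Bigr)^{p/2}\Bigl(\frac{15}r\Bigr)^{p/2}
\bigl(4|D|^{1/n}\bigr)^p .
\]
Thus $|D|^{1/n}\ge c/\sqrt{nr}$. Dividing by $|K_0|^{1/n}\le16e/n$ gives
$\dovr(K_0,\Lp)\ge c\sqrt{n/r}$.

\textbf{Step 3.} We prove the upper bound in~\eqref{eq:ovr}. For $p<1$ it
follows from John's theorem, so let $p\ge1$. Fix $K$ and put
$\delta=e^{-2p}/2$. Let $\mathcal F\subset C(K)$ be the convex hull of the
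functions $\min\{1,\|x\|_\El^{-p}\}$, where $\El$ ranges over the ellipsoids
that satisfy the volume bound of Lemma~\ref{lem:ellipsoid}.

We claim that $\mathcal F$ meets the open convex set
$O=\{g\in C(K):\min_Kg>\delta/2\}$. If not, a nonzero signed measure $\mu$
satisfies $\sup_{g\in\mathcal F}\int g\,d\mu\le\inf_{g\in O}\int g\,d\mu$.
Since $O$ is stable under adding nonnegative functions, $\mu$ is nonnegative,
and we may take it to be a probability measure. Then
$\int g\,d\mu\le\delta/2$ on $\mathcal F$, contrary to
Lemma~\ref{lem:ellipsoid}.

Hence there are finitely many such ellipsoids $\El_i$, and weights
$\lambda_i>0$ with sum one, for which
\[
\|x\|_D^{-p}=\frac2\delta\sum_i\lambda_i\|x\|_{\El_i}^{-p}
\]
defines a body $D\supset K$. It lies in $\Lp$ by Lemma~\ref{lem:members}. The
triangle inequality in $L_{n/p}(\sph)$ gives
$|D|^{p/n}\le(2/\delta)\max_i|\El_i|^{p/n}$. Since
$(2/\delta)^{1/p}\le4e^2$, we conclude that
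$|D|^{1/n}\le C\sqrt{n/p}\,|K|^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Put $p=q+1$, so that $1\le p\le n-1$.

\textbf{Step 1.} We construct a density with small derivatives. Take $Z$ from
Lemma~\ref{lem:radial} with $r=p$. Convolve its law with an even $C^\infty$
probability density supported in $K_0$, and call the result $g$. Then
$|\widehat g|\le\widehat Z$, and $g$ is supported in $W=(29p/\kappa)K_0$. The
number $\lambda=|W|^{1/n}$ is at most $Cp/n$. The density
$f(x)=\lambda^ng(\lambda x)$ is supported in $W/\lambda$, which has volume
one, and $\widehat f(\xi)=\widehat g(\xi/\lambda)$. By~\eqref{eq:radial}, for
every $\xi\in\sph$,
\[
\int_0^\infty t^{p-1}|\widehat f(t\xi)|\,dt
\le\lambda^p\Bigl(\frac n\kappa\Bigr)^{p/2}\int_0^\infty\frac{u^{p-1}\,du}{(1+u^2)^p}
\le2\Bigl(\frac{Cp}{\sqrt n}\Bigr)^p .
\]
Hence $s_{n,q}\le Cp/\sqrt n$.

\textbf{Step 2.} We bound the derivatives of an arbitrary density from below.
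Let $f$ be an even $C^\infty$ probability density supported in an
origin-symmetric convex body of volume one, and put
$\Delta=\max_\xi\mathcal D_qf(\xi)$. Lemma~\ref{lem:ellipsoid} gives an
ellipsoid $\El=\{x:|Tx|\le1\}$, with $T$ symmetric and positive definite, such
that $\int_\El f\ge e^{-2p}/2$ and $|\El|^{1/n}\le C\sqrt{n/p}$. Consider
\[
H=\E\int_0^\infty t^{p-1}\widehat f(tTG)\,dt .
\]
It converges absolutely, because $\widehat f$ decays rapidly and
$\E|TG|^{-p}<\infty$. Taking the expectation first, and then restricting to
$x\in\El$ and $t\le\sqrt p$, we obtain
\[
H=\int_0^\infty t^{p-1}\int_{\R^n}f(x)e^{-t^2|Tx|^2/2}\,dx\,dt
\ge\frac{e^{-2p}}2\cdot\frac{e^{-p/2}p^{p/2}}p\ge(c\sqrt p)^p .
\]
Integrating in $t$ first gives
$H=\pi\,\E\bigl[|TG|^{-p}\,\mathcal D_qf(TG/|TG|)\bigr]$. In particular
$\Delta>0$, and~\eqref{eq:gauss} yields
\[
H\le\pi\Delta\,\E\|G\|_\El^{-p}\le\pi\Delta\bigl(C\sqrt{n/p}\bigr)^p .
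\]
Comparing the two estimates gives $\Delta\ge(cp/\sqrt n)^p$.
\end{proof}

\end{document}
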